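# Every Knot Braids Its Vineyard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following the points of a persistence diagram around a loop of filtrations may permute them and braid their paths. Chambers, Fillmore, Stephenson and Wintraecken realized every link in this way, using distance functions on a shape built for the purpose. This leaves the question of when a *given* shape has monodromy. We settle it for generic closed curves in $\mathbb R^3$: the radial transform has monodromy if and only if some sphere or plane meets the curve in at least five points. The proof assembles the vines of all height functions into a surface and computes its Euler characteristic. We draw two main consequences.

- Every generic embedding of every nontrivial knot has closed vineyards containing the trefoil, the Hopf link, and every other $(2,k)$ torus link.
- Every generic simple closed plane curve with more than four vertices has monodromy. For ovals the converse also holds.

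## 1. Introduction

A vineyard records how a persistence diagram changes with a parameter [10]. If the parameter runs around a loop, a point of the diagram may return to the position of a different point. This monodromy prevents a consistent labelling of topological features. It was observed in multiparameter persistence [5], and later in the directional transform by Arya et al. [1]. The latter excluded it for planar star-shaped polygons in general position, and asked what it says about a shape and what happens in higher dimensions.

Two further results concern the radial transform [22], which filters a shape by the distance to a moving point. Chambers, Fillmore, Stephenson and Wintraecken [6] constructed, for each link, a shape and a loop whose closed vineyard contains that link. They asked whether vineyards can inform knot recognition, and whether trefoils or Hopf links appear in the vineyards of natural objects such as circular DNA. Chambers et al. [7] then showed that, for a plane curve, a small loop can have monodromy only if it encloses one particular singularity of the symmetry set. The first result requires a designed shape. The second is a local necessary condition, and does not say which curves have monodromy.

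Our first aim is a necessary and sufficient condition in terms of the shape alone. All curves are smooth, closed, connected and embedded, unless stated otherwise. Genericity is the usual transversality condition, recalled in Section 2.2.

**Theorem 1.1 (Monodromy of space curves).** *For a generic curve $\mathcal M\subset\mathbb R^3$, the following are equivalent.*

1. *Some sphere or plane meets $\mathcal M$ in at least five points.*
2. *Along some observation loop, a vine that stays off the diagonal has nontrivial monodromy.*
3. *For every integer $k$, there is an observation loop whose closed vineyard is the $(2,k)$ torus link together with split unknotted components.*

Every nontrivial knot has four collinear points [19], so some plane meets it in five points. We obtain a statement in the spirit of the Fáry–Milnor theorem [21].

**Corollary 1.2 (Knots force knotted vineyards).** *Every generic nontrivial knot in $\mathbb R^3$ has monodromy, and has closed vineyards containing the trefoil and the Hopf link.*

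Thus a generic curve without monodromy is unknotted. A different, experimental, relation between knotting and persistence is reported in [18].

Our second aim is to count the sources of monodromy. We call them *half twists*, because a small loop around one exchanges two vines by a half turn. In Section 4.1 the vines of all height functions on a space curve are assembled into a surface $X$, the *vine surface*.

**Theorem 1.3 (Counting half twists).** *Let a height-generic curve in $\mathbb R^3$ have $F$ points of zero torsion. The number $H$ of directions in $\mathbb S^2$ whose height function is a half twist satisfies*
$$H=F-2-\chi(X)\qquad\text{and}\qquad H\ge F/2-2 .$$
*If some height function has only one local minimum, then $H\ge F-4$.*

This theorem is the main step towards Theorem 1.1. It also gives a global counterpart to [7], and its proof gives a result in the setting of [1]. An *oval* is a plane curve of positive curvature.

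**Corollary 1.4 (Plane curves).** *A generic plane curve with more than four vertices satisfies statements 2 and 3 of Theorem 1.1, with observation loops in the plane. A generic oval satisfies them if and only if it has more than four vertices.*

**Corollary 1.5 (The directional transform).** *If the directional transform of a height-generic curve in $\mathbb R^3$ has trivial geometric monodromy in the sense of [1], then every height function has at most three local maxima. In particular, this is possible for only finitely many knot types.*

Counting singular functions on a circle by topological means goes back to Bose [4], and was developed by Kazarian [17]. Chekanov and Pushkar [8] used the Euler characteristic of a pairing of critical points in one-parameter families. Our surface is a close relative of the total spaces in [12, 14]. The new ingredient is a bound on its components, which rests on the fact that no single-valued vine stays off the diagonal over the whole sphere of directions.

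## 2. Preliminaries

### 2.1 Persistence, vineyards and monodromy

Let $f:\mathbb S^1\to\mathbb R$ be smooth with finitely many critical points. A *bar* is a finite point $(b,d)$, with $b<d$, of the degree-$0$ persistence diagram of its sublevel sets. Counted with multiplicity, there is one bar fewer than there are local minima. In extended persistence, the degree-$0$ diagram also contains the point $(\min f,\max f)$. Diagrams vary continuously with $f$ [9].

Let $c:\mathbb S^1\to\mathbb R^D$ parametrize $\mathcal M$, where $D\in\{2,3\}$. The *radial transform* assigns to $p\in\mathbb R^D$ the diagram of $|c-p|$. Squaring the distance only reparametrizes the diagram. The *directional transform* assigns to a unit vector $v$ the diagram of $f_v=\langle v,c\rangle$.

Stacking the diagrams along an *observation loop* of points $p$ gives the *closed vineyard* in $\mathbb S^1\times\mathbb R^2$. The paths of the diagram points are its *vines*. If they avoid each other and the diagonal, they form a closed braid, and hence a link. A vine has *nontrivial monodromy* if it does not close up after one period.

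The directional transform has *trivial geometric monodromy* [1] if its diagrams are the union of a family of continuous sections over the sphere of directions. Sections are allowed to take values on the diagonal.

### 2.2 Generic curves

A *spherical function* is a function
$$f=a|c|^2+\langle v,c\rangle+e,\qquad (a,v)\neq0 .$$
Its level sets are intersections of $\mathcal M$ with spheres or planes. For $a>0$ it is a squared distance function, up to scaling and an additive constant.

A critical point $\theta$ has *multiplicity* $\mu$ if $f'$ vanishes to order exactly $\mu$ there. The *coincidences* of $f$ are the following vectors in $\mathbb R^D$:

- $c'(\theta),\dots,c^{(\mu-1)}(\theta)$, for each critical point $\theta$ of multiplicity $\mu\ge2$;
- $c(\theta_2)-c(\theta_1),\dots,c(\theta_r)-c(\theta_1)$, whenever $\theta_1,\dots,\theta_r$ are the critical points at one level.

Up to nonzero factors, they are the differentials of the equations that preserve these degeneracies when a height function is added to $f$.

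**Definition 2.1.** The curve is *generic* if every spherical function has only critical points of finite multiplicity and has linearly independent coincidences. It is *height-generic* if this holds for the functions $f_v$.

Both conditions hold on a residual, hence dense, set of curves in the $C^\infty$ topology, by multijet transversality [20]. On a generic curve, a spherical function has at most $D$ coincidences. A height function $f_v$ has at most $D-1$, since they are all orthogonal to $v$.

### 2.3 Disconjugacy

Let $V$ be the solution space of a monic linear differential equation of order $r$ on an open interval. Equivalently, $V$ is an $r$-dimensional space of smooth functions with nowhere vanishing Wronskian. It is *disconjugate* if no nonzero element has $r$ zeros counted with multiplicity. We use three classical facts; see [11, Chapter 3].

- **(D1)** If no nonzero element has $r$ distinct zeros, then $V$ is disconjugate [13].
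- **(D2)** If a subspace of dimension $r-1$ is disconjugate, then so is $V$ [23].
- **(D3)** $V$ is disconjugate if and only if the solution space of the adjoint equation is.

## 3. Half twists: the local geometry of monodromy

We first locate each bar on the circle. The description is similar to the windows of [2], but it allows ties between critical values.

Fix $b<d$. A *block* is a component $B$ of $f^{-1}[b,d]$. Traverse $B$ and record its visits to the levels $b$ and $d$. Consecutive visits to the same level are merged into one *run*. This gives an alternating word in the letters $\mathsf b,\mathsf d$, which is cyclic if $B=\mathbb S^1$.

If $B$ is an arc, the first and last letters record the levels through which $f$ leaves $[b,d]$, and the other runs are called *interior*. If $B=\mathbb S^1$, all runs are interior. Interior runs consist of local extrema. The *core* of an arc block is the smallest subarc containing its interior runs. The core of a cyclic block is $\mathbb S^1$.

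**Lemma 3.1 (Bars and blocks).** *The multiplicity of $(b,d)$ is a sum of contributions from the blocks that visit both levels. An arc with $r$ interior runs contributes $\lfloor r/2\rfloor$. A cyclic block with $r$ runs contributes $r/2-1$.*

*Proof.* The components of $\{f<d\}$ with minimum exactly $b$ correspond to the interior $\mathsf b$-runs. Those in one block merge at level $d$. If an end letter is $\mathsf b$, they also merge with an older component, and all of them die. Otherwise all but one die. Counting letters gives the formulas. ∎

A block with $r$ interior runs accounts for at least $r-2$ coincidences. So if $f$ has at most two coincidences, the blocks that carry bars have the words in the table below, or the word $\mathsf{bdbdbd}$. The latter reduces to the last row by reversing the circle.

For a small perturbation of $f$, let $m,m'$ be its minima near the first and second interior $\mathsf b$-runs. Let $M,M'$ be its maxima near the first and second interior $\mathsf d$-runs.

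| Word | Bars of the perturbed function |
|---|---|
| $\mathsf{bdbd}$ or $\mathsf{dbdb}$ | $(m,M)$ |
| $\mathsf{dbdbd}$ | $(\max(m,m'),M)$ |
| $\mathsf{bdbdb}$ | $(m,\min(M,M'))$ |
| cyclic $\mathsf{bdbd}$ | $(\max(m,m'),\min(M,M'))$ |
| $\mathsf{dbdbdb}$ | $(m,M)$ and $(m',M')$ if $M\ge M'$; $(\max(m,m'),M)$ and $(\min(m,m'),M')$ if $M\le M'$ |

**Lemma 3.2 (Perturbing a block).** *Suppose $f$ has at most two coincidences. The bars near $(b,d)$ of a sufficiently small perturbation are exactly those in the table, taken over all blocks. Their cores lie in any prescribed neighbourhood of the core of the corresponding block.*

*Proof.* Extend an arc block slightly, so that $f$ lies strictly outside $[b,d]$ at both ends. Away from the visits to a level, $f$ stays a definite distance from that level. Hence the relevant minima and separating maxima of the perturbation are attained near the runs. The elder rule gives the listed bars and their locations. By stability and Lemma 3.1, there are no other bars near $(b,d)$. ∎

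**Definition 3.3.** A *half twist* is a spherical function that has an arc block with six letters and has exactly two coincidences.

Geometrically, an arc of the curve crosses a spherical shell, or a slab, five times in succession, turning back tangentially after each of the first four crossings. In the plane, this is an instance of the singularity $A_1^2/A_1^2$ that [7] identifies as the only local source of monodromy.

**Lemma 3.4 (A half twist braids two vines).** *If a generic curve in $\mathbb R^2$ or $\mathbb R^3$ has a half twist, then statements 2 and 3 of Theorem 1.1 hold.*

*Proof.* By genericity, $u=m-m'$ and $w=M-M'$ have independent differentials under the addition of height functions. By the implicit function theorem, the half twist therefore persists when the coefficient $a$ is changed slightly. So we may assume $a\ne0$, and, after changing sign, $a>0$. Adding height functions now amounts to moving the centre $p$, and $(u,w)$ are coordinates on a small disc of centres.

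Orient the circle so that the word is $\mathsf{dbdbdb}$. Up to sign, the difference of the two bars is $(u,w)$ for $w\ge0$, and $(|u|,w)$ for $w\le0$. Let $(u,w)$ travel around a small circle. The line through the two bars turns by $\pi$ along the upper semicircle, and by zero in total along the lower one. Hence the two vines form the generator of the braid group on two strands.

There are no further coincidences, so the other diagram points stay in small disjoint discs off the diagonal. Traversing the circle $|k|$ times, in the appropriate direction, gives the $(2,k)$ torus link. ∎

**Lemma 3.5 (Six alternations suffice).** *Let $f$ be a spherical function on a generic curve in $\mathbb R^3$, and let $b<d$. Suppose that $f$ takes the values $d$ and $b$ alternately at points $t_0<\dots<t_5<t_0+2\pi$, and that $b\le f\le d$ on $[t_0,t_5]$. Then the curve has a half twist.*

*Proof.* The extrema $t_1,\dots,t_4$ give two coincidences, and there is at most one more. A degenerate extremum would contribute at least two further coincidences, so all extrema are nondegenerate. If there is no third coincidence, $f$ is a half twist.

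Otherwise, independence lets us keep the first two coincidences and destroy the third, in either direction. If the third comes from another extremum in $[t_0,t_5]$ at level $b$ or $d$, choose the direction as follows. Move its value out of $[b,d]$ if the extremum is $t_0$ or $t_5$, and into $(b,d)$ otherwise. In all other cases either direction will do. The result is a half twist. ∎

## 4. Forcing monodromy

The proof of Theorem 1.1 has the following plan.

- We show that the vine surface has at most two noncompact components, and that each compact component contains a half twist.
- We compute its Euler characteristic. It follows that more than four zeros of torsion force a half twist.
- We lift the curve to the paraboloid in $\mathbb R^4$, where spherical functions become height functions.
- We show that five points on a sphere yield either a highly degenerate critical point, or a projection of the lift with too many zeros of torsion. Each produces a half twist.

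### 4.1 The vine surface

In Sections 4.1 and 4.2, $c$ is a height-generic curve in $\mathbb R^3$. Each $f_v$ has at most two coincidences. The directions with exactly two form a closed discrete set, so there are finitely many of them.

Let $X$ be the set of tuples $x=(v,b,d,B)$, where $v\in\mathbb S^2$ and $B$ is a block of $f_v$ carrying the bar $(b,d)$. Write $\pi(x)=v$ and $\ell(x)=d-b$. We topologize $X$ by the local families of Lemma 3.2.

This makes $X$ a surface. It is Hausdorff because distinct blocks with the same $v,b,d$ have disjoint cores. The map $\pi$ is a local homeomorphism except at six-letter blocks. There it has a branch point of degree two, by the computation in Lemma 3.4. By Lemma 3.2 and stability, the core is upper semicontinuous and each set $\{\ell\ge\varepsilon\}$, $\varepsilon>0$, is compact.

The *mirror* of $x$ is $\bar x=(-v,-d,-b,B)$. Mirroring is a homeomorphism of $X$. It preserves lengths and cores, and exchanges the two letters.

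**Lemma 4.1 (Length and location determine a bar).** *Distinct points of $X$ with the same direction and the same length have disjoint cores.*

*Proof.* If the levels agree, the blocks themselves are disjoint. Otherwise, call the levels $b,d$ and $b',d'$, with $b<b'$ and $d<d'$, and call the cores $C$ and $C'$. Neither block is cyclic, since neither interval contains the range of $f_v$.

Suppose $C'$ meets $C$. The arc $C'$ contains a point at level $d'>d$. It therefore passes through an endpoint of $C$ and continues until it leaves the block of $C$. Since $f_v\ge b'>b$ on $C'$, that endpoint is at level $d$. The next letter, which is an end letter, is then $\mathsf b$. So $C'$ contains a point at level $b$, a contradiction. ∎

**Lemma 4.2 (No vine covers the sphere just once).** *Every compact component of $X$ contains a branch point.*

*Proof.* Let $Y$ be a compact component without branch points. It is a covering of $\mathbb S^2$, so $\pi|_Y$ is a homeomorphism. Write $x(v)$ for its inverse.

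**STEP 1: $Y$ is its own mirror.** Regard $\mathbb S^1$ as the unit circle in $\mathbb R^2$, and put
$$Z(v)=\bigl(\max f_v-\min f_v-\ell(x(v))\bigr)\cdot\operatorname{core}(x(v))\subset\mathbb R^2 .$$
The scalar factor vanishes exactly when the block is cyclic. So $Z$ is upper semicontinuous, and each of its values is a closed arc or a point.

By the Borsuk–Ulam theorem for such maps [15], there is a $v$ with $Z(v)\cap Z(-v)\ne\emptyset$. We recall the argument. The compact space
$$\{(v,z,z'):z\in Z(v),\ z'\in Z(-v)\}$$
has the mod $2$ Čech cohomology of $\mathbb S^2$, by the Vietoris–Begle theorem. It carries the free involution $(v,z,z')\mapsto(-v,z',z)$. Hence the odd map $z-z'$ to $\mathbb R^2$ has a zero.

For this $v$, the points $x(v)$ and $\overline{x(-v)}$ have the same length, and their cores intersect. They are equal by Lemma 4.1. Thus the components $Y$ and $\bar Y$ coincide, and $x(-v)=\overline{x(v)}$ for all $v$.

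**STEP 2: $Y$ cannot be its own mirror.** Let $P$ be the set of $v$ for which the word of $x(v)$ is $\mathsf{dbdbd}$ or cyclic. By Step 1, $-P$ is the set where it is $\mathsf{bdbdb}$ or cyclic. Outside $P\cup(-P)$, put $o(v)=1$ for the word $\mathsf{bdbd}$ and $o(v)=-1$ for $\mathsf{dbdb}$. Mirroring exchanges these words, so
$$o(-v)=-o(v).\tag{1}$$

The table gives the following local descriptions.

- Near a word $\mathsf{dbdbd}$, the set $-P$ is absent, $P=\{m=m'\}$, and $o=\pm\operatorname{sign}(m-m')$.
- Near a word $\mathsf{bdbdb}$, the set $P$ is absent, $-P=\{M=M'\}$, and $o=\pm\operatorname{sign}(M-M')$.
- Near a cyclic word, $P=\{m=m'\}$, $-P=\{M=M'\}$, and $o=\pm\operatorname{sign}(m-m')\operatorname{sign}(M-M')$.

By independence of the coincidences, $\{m=m'\}$ is locally an arc across which $m-m'$ changes sign. It has a corner where a run contains two minima. So $P$ is a finite union of disjoint simple closed curves, and there is a function $\sigma:\mathbb S^2\setminus P\to\{\pm1\}$ that changes sign exactly across $P$.

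The product $o(v)\sigma(v)\sigma(-v)$ changes sign across neither $P$ nor $-P$, so it is constant. Since $\sigma(v)\sigma(-v)$ is even in $v$, so is $o$. This contradicts (1). ∎

**Lemma 4.3 (Vines that reach the diagonal).** *At most two components of $X$ are noncompact.*

*Proof.* The vectors $c',c''$ are everywhere independent. Otherwise some $v$ would be orthogonal to $c',c'',c'''$ at a point, and $f_v$ would have dependent coincidences. Hence
$$T=\{(v,\theta):f_v'(\theta)=f_v''(\theta)=0\}$$
consists of two circles, given by the two signs of the binormal.

At $(v_0,\theta_0)\in T$ the multiplicity is $2$ or $3$. By genericity, the projection of $\{f_v'(\theta)=0\}$ to $\mathbb S^2$ has a fold or a cusp there, respectively. Choose a small arc $I$ around $\theta_0$, and then a small disc around $v_0$. The directions in this disc for which $f_v$ has at least two local extrema in $I$ form a connected set, namely one side of the fold or the inside of the cusp.

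For each such direction, exactly one point of $X$ has its core in $I$, and this point varies continuously. So all these points lie in one component of $X$. Nearby points of $T$ give subfamilies of this family. We thus obtain a locally constant map from $T$ to the set of components of $X$, and it takes at most two values.

A noncompact component contains a sequence with $\ell\to0$. No $f_v$ is constant on an arc, so along a subsequence the directions converge and the cores shrink to a point. Each core contains two critical points, so the limit lies in $T$. The component is therefore one of the two above. ∎

### 4.2 Counting half twists

*Proof of Theorem 1.3.* Let $\nu(v)$ be the number of local minima of $f_v$. The fibre $\pi^{-1}(v)$ has $\nu(v)-1$ points, except at a half twist, where it has one fewer.

Choose a finite cell decomposition of $\mathbb S^2$ that contains the two binormal curves as a subcomplex, and in which all directions with two coincidences are vertices. Over each open cell, $X$ is a finite covering. So is the space of nondegenerate minima
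$$A=\{(v,\theta):f_v'(\theta)=0,\ f_v''(\theta)>0\}.$$
For each $\theta$, the corresponding directions form an open semicircle. Thus $A$ is an open annulus, and its compactly supported Euler characteristic $\chi_c(A)$ is $0$.

Degenerate minima have multiplicity $3$. Each zero of torsion gives exactly one, for one of the two signs of the binormal. Summing over the cells gives
$$\chi_c(X)=\chi_c(A)+F-\chi(\mathbb S^2)-H=F-2-H .$$
For a surface, $\chi_c=\chi$. This proves the formula.

A connected noncompact surface has $\chi\le1$. By Lemma 4.3, the noncompact components contribute at most $2$ to $\chi(X)$. A compact component is an orientable branched cover of the sphere. By the Riemann–Hurwitz formula it has an even number of branch points, and by Lemma 4.2 it has at least two. Its Euler characteristic is therefore at most its number of branch points. Hence $\chi(X)\le2+H$, which gives $2H\ge F-4$.

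Finally, a compact component projects onto $\mathbb S^2$. If some height function has no bar, there are no compact components. Then $\chi(X)\le2$ and $H\ge F-4$. ∎

*Proof of Corollary 1.4.* The lift $(c,|c|^2)$ of a generic plane curve is height-generic in $\mathbb R^3$. Its zeros of torsion are the vertices of $c$, and its height functions are the spherical functions of $c$. Theorem 1.3 and Lemma 3.4 give the first assertion.

An oval that crosses a circle in six points has at least six vertices [3]. So an oval with four vertices crosses every circle at most four times. The first paragraph of the proof of Theorem 1.1 below then excludes monodromy. ∎

*Proof of Corollary 1.5.* Remove from $X$ the finitely many points over directions with two coincidences. Each component stays connected, and all remaining bars have multiplicity one.

The set on which a component agrees with a given continuous section is open and closed. Trivial geometric monodromy therefore puts each component on a single section, so that $\pi$ is injective on it. This rules out branch points. By Lemmas 4.2 and 4.3, $X$ has at most two components.

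Hence $\nu(v)\le3$ outside a finite set of directions. Strict local minima persist under perturbation, so $\nu\le3$ everywhere. Replacing $v$ by $-v$ gives the same bound for maxima. The knot thus has superbridge index at most three, and there are only finitely many such knot types [16]. ∎

### 4.3 The radial transform in space

Call a smooth map $\Gamma:\mathbb S^1\to\mathbb R^4$ *locally convex* if $\Gamma',\Gamma'',\Gamma''',\Gamma''''$ are everywhere independent. Its *osculating normal* $n$ is defined by
$$\langle n,\Gamma'\rangle=\langle n,\Gamma''\rangle=\langle n,\Gamma'''\rangle=0,\qquad\langle n,\Gamma''''\rangle=1 .$$
Differentiating gives, for $j\ge1$,
$$\langle n^{(i)},\Gamma^{(j)}\rangle=0\ \text{ if } i+j\le3,\qquad \langle n^{(i)},\Gamma^{(j)}\rangle=(-1)^i\ \text{ if } i+j=4.\tag{2}$$
In particular, $n,n',n'',n'''$ are independent.

The remaining ingredient is proved in Appendix A.

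**Proposition 4.4 (A criterion for convexity).** *Let $\Gamma$ be locally convex, with $n(s)$ and $n(t)$ independent whenever $s\ne t$. Suppose that, for every $y\ne0$, the function $\langle n,y\rangle$ has at most four zeros counted with multiplicity. Then no affine function changes sign six or more times along $\Gamma$.*

**Remark 4.5.** We may perturb $n$ freely. Put $q=\langle n,\Gamma\rangle$. By (2), $\Gamma$ is the unique solution of the linear system
$$\langle n^{(i)},\Gamma\rangle=q^{(i)},\qquad 0\le i\le3 .$$
Replacing $n$ by a $C^\infty$-close curve $\tilde n$ gives a $C^\infty$-close closed curve $\tilde\Gamma$. Differentiating the system shows that the osculating normal of $\tilde\Gamma$ is a positive multiple of $\tilde n$.

*Proof of Theorem 1.1.* Statement 3 with $k=3$ implies statement 2, since a trefoil cannot be a closed braid on one strand. Next suppose that the curve crosses each sphere at most four times. If two bars of a distance function overlapped, some regular sublevel set would have three components, and hence six boundary points. So the bars have pairwise disjoint open intervals, and in particular distinct births. Vines that stay off the diagonal then keep their order by birth, and each closes up after one period. Thus 2 implies 1.

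Now assume statement 1. By Lemma 3.4, it suffices to find a half twist. Put $\Gamma=(c,|c|^2)$. The nonconstant affine functions on $\mathbb R^4$ restrict along $\Gamma$ to the spherical functions.

**STEP 1: The case where $\Gamma$ is not locally convex.** Here some spherical function $f$ has a critical point $\theta$ of multiplicity at least $4$. By genericity, the multiplicity is exactly $4$, and $c'(\theta),c''(\theta),c'''(\theta)$ are independent. We can therefore prescribe the first three derivatives at $\theta$ by adding a height function.

Substitute $\theta+\varepsilon x$ for the parameter, and choose these derivatives of orders $\varepsilon^4,\varepsilon^3,\varepsilon^2$. After subtracting a constant and rescaling, we obtain a family that converges smoothly, as $\varepsilon\to0$, to
$$x^5+a_3x^3+a_2x^2+a_1x .$$

The Chebyshev polynomial $x^5-\frac54x^3+\frac5{16}x$ has a six-letter block. Its critical points $x_1<\dots<x_4$ satisfy $x_1+x_3\ne x_2+x_4$. So the two equalities of critical values have independent differentials in $(a_1,a_2)$, and the block persists for small $\varepsilon$. Lemma 3.5 gives a half twist.

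From now on, $\Gamma$ is locally convex.

**STEP 2: Six sign changes.** Some spherical function has at least five distinct zeros. Among those where it does not change sign, at least half are extrema of the same type. Adding a small constant of suitable sign turns each of these into two sign changes. The result has at least five sign changes, and hence at least six.

**STEP 3: A projection with six zeros of torsion.** By Remark 4.5 and general position, we can perturb $\Gamma$ arbitrarily little so that $n(s)$ and $n(t)$ are independent for $s\ne t$. The six sign changes persist. By Proposition 4.4, some function $\langle n,y\rangle$ with $y\neq0$ has at least five zeros counted with multiplicity. Perturb $n$ again, in the direction $y$, to split these into simple zeros. Now $\langle n,y\rangle$ changes sign at least six times.

Write $\tilde\Gamma$ for the perturbed curve, and project it orthogonally to $y^\perp\cong\mathbb R^3$. The determinant of the first three derivatives of the projection is a nonzero constant multiple of
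$$\det(\tilde\Gamma',\tilde\Gamma'',\tilde\Gamma''',y)=\det(\tilde\Gamma',\tilde\Gamma'',\tilde\Gamma''',\tilde\Gamma'''')\,\langle n,y\rangle .$$
It changes sign at least six times. So every sufficiently close height-generic curve in $y^\perp$ has $F\ge6$. By Theorem 1.3, one of its height functions is a half twist.

**STEP 4: Passing to the limit.** Let all the perturbations tend to zero, and pass to a subsequence. We obtain functions $g_j$ that converge in $C^\infty$ to $f=\langle v,\Gamma\rangle$, for some unit vector $v\in\mathbb R^4$. Each $g_j$ has a six-letter block, with levels $b_j<d_j$ visited at points $t^j_0<\dots<t^j_5$. We may assume that these levels and points converge too.

Suppose the two limiting levels agree. Since $f$ is not constant on any arc, the blocks shrink to a point. The four zeros $t^j_1,\dots,t^j_4$ of $g_j'$ converge to this point, so $f'$ vanishes there to order at least four. This contradicts local convexity.

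So the limiting levels differ, and the six limiting points are distinct on the circle. The spherical function $f$ of the original curve now satisfies the hypotheses of Lemma 3.5, which gives a half twist. ∎

**Remark 4.6.** Both alternatives in Theorem 1.1 occur. The stereographic image of
$$\tfrac1{\sqrt2}(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$$
meets each sphere or plane at most four times, counted with multiplicity, and so does every nearby curve.

Step 1 alone would not prove Corollary 1.2. With frequencies $2,3$ in place of $1,2$, we obtain an open set of trefoils whose lifts are locally convex.

## 5. Conclusions and open questions

For a generic closed space curve, monodromy of the radial transform is equivalent to the existence of five points on a sphere or plane. In particular, no generic embedding of a nontrivial knot avoids it. Monodromy does not characterize knottedness, since many unknots also have five such points.

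Several questions remain open.

- We force only the $(2,k)$ torus links. For a given link $L$, is there a knot type whose generic embeddings all have $L$ in some closed vineyard?
- Which nontrivial knots among the finitely many allowed by Corollary 1.5 actually have an embedding with trivial directional monodromy?
- Is there a similar classification for surfaces? Lemma 4.2 uses the symmetry between the degree-$0$ bars of $f$ and $-f$, which is special to curves.

## Appendix A. Proof of Proposition 4.4

Consider the following spaces of functions on the circle:
$$V=\operatorname{span}(1,\Gamma_1,\dots,\Gamma_4),\qquad N=\operatorname{span}(n_1,\dots,n_4),\qquad U=N+\mathbb R\langle n,\Gamma\rangle .$$
The hypothesis says:

$(*)$ Every nonzero element of $N$ has at most four zeros, counted with multiplicity.

By local convexity, $V$ is the solution space of a fifth-order equation. Put
$$K(s,t)=\langle n(s),\Gamma(t)-\Gamma(s)\rangle,\qquad k(s,t)=\partial_tK(s,t)=\langle n(s),\Gamma'(t)\rangle .$$
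The function $K(s,\cdot)\in V$ vanishes to order four at $s$, where its fourth derivative is $1$. So $K$ is the Cauchy function of the equation. The functions $K(\cdot,t)$ therefore span the solution space of the adjoint equation, which is thus $U$. Up to scale, $K(\cdot,t)$ is the only element of $U$ with a fourfold zero at $t$.

Subscripts on $k$ denote partial derivatives. By (2), the elements $k(\cdot,t)$ and $k_t(\cdot,t)$ of $N$ vanish at $t$ to orders exactly three and two. We distinguish two cases.

### A.1 Case 1: $k$ and $k_t$ have no common zero off the diagonal

The map
$$\Phi(s,t)=(\varphi,\psi)=\frac{(k,k_t)}{1-\cos(t-s)}$$
extends smoothly to the torus and has no zeros. On the diagonal it equals $(0,1)$. Its winding numbers in $s$ and in $t$ are therefore opposite.

Fix $s$. At every zero of $\varphi(s,\cdot)$, the derivative $\partial_t\varphi$ is a positive multiple of $\psi$. This includes the zero $t=s$, where $\varphi\sim(t-s)/3$. So all crossings of the vertical axis have the same rotational direction. The number of zeros is thus twice the absolute winding number, which in particular is nonzero.

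Now fix $t$. By $(*)$, every nontrivial linear combination of $\varphi(\cdot,t)$ and $\psi(\cdot,t)$ has at most two zeros, counted with multiplicity. Hence the winding number is $\pm1$, and each such combination has exactly two zeros, both simple. We conclude that:

- $k(s,\cdot)$ has exactly one zero other than $s$, and this zero is simple;
- $kk_{st}-k_sk_t\ne0$ whenever $s\ne t$.

Let $V'$ be the space of derivatives of elements of $V$. An element of $V'$ with a multiple zero at $s$ is a combination of $k(s,\cdot)$ and $k_s(s,\cdot)$. These two functions have nonzero Wronskian on $\mathbb S^1\setminus\{s\}$. A combination that is not a multiple of $k(s,\cdot)$ has a zero of order exactly two at $s$. By Sturm's separation theorem, it has at most two other zeros, all simple. So every nonzero element of $V'$ with a multiple zero has at most four zeros, counted with multiplicity.

Suppose some nonzero element of $V'$ had more than four zeros. They would all be simple. Join this element to $k(s,\cdot)$ by a path in $V'\setminus\{0\}$. At the first moment when a multiple zero appears, there are still at least five zeros counted with multiplicity, a contradiction. By Rolle's theorem, every nonzero element of $V$ has at most four zeros.

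### A.2 Case 2: $k(s,t)=k_t(s,t)=0$ for some $s\ne t$

Fix this pair. Put $J=\mathbb S^1\setminus\{t\}$ and $U_s=\{h\in U:h(s)=0\}$. We will show that $U_s$ is disconjugate on $\mathbb S^1\setminus\{s\}$.

**STEP 1: A coordinate on $J$.** Let $p_0=k(\cdot,t)$ and $p_1=k_t(\cdot,t)$. By $(*)$, the only zeros of $p_0$ are a triple zero at $t$ and a simple zero at $s$. So $x=p_1/p_0$ is smooth on $J$, and has a simple pole at $t$.

Each function $p_1-ap_0$ has a double zero at $t$ and vanishes at $s$. By $(*)$, $x-a$ has at most one zero, counted with multiplicity. Hence $x:J\to\mathbb R$ is a diffeomorphism.

For $h\in U_s$, write $\hat h$ for $h/p_0$, regarded as a smooth function of $x$. These functions form a four-dimensional space containing $1$ and $x$. For large $|x|$ we have $\hat h=x^3\omega(1/x)$, with $\omega$ smooth near $0$. Therefore
$$\hat h''=6\omega(0)\,x+O(1)\quad\text{as }x\to\pm\infty,\qquad\text{and}\qquad \omega(0)=0\iff h(t)=0.\tag{3}$$

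**STEP 2: A function with one inflection.** Since $n(s)$ and $n(t)$ are independent, there is a $g\in N$ with $g(s)=0$ and $g(t)\ne0$. Scale it so that $G=\hat g\sim x^3$. By $(*)$, subtracting any affine function from $G$ leaves at most three zeros, counted with multiplicity.

Suppose $G''(x_0)=0$. Then $G$ minus its tangent line at $x_0$ has a zero of order exactly three at $x_0$, and no other zero. Its behaviour at infinity forces $G'''(x_0)>0$. Thus $G''$ crosses zero only upwards, and so it has exactly one zero $x_0$.

**STEP 3: The Wronskian of $U_s$.** Suppose $k(s,r)=0$ with $r\notin\{s,t\}$. Then $k(\cdot,r)$ lies in
$$N\cap U_s=\operatorname{span}(g,p_0,p_1)$$
and has a triple zero at $r$. This forces $G''(x(r))=0$. So $K(s,\cdot)$ has at most three critical points, namely $s$, $t$ and $x^{-1}(x_0)$.

The function $K(s,\cdot)$ has a strict local minimum at $s$, with value $0$. A second zero would force two maxima and another minimum, giving four critical points. Hence $K(s,r)\ne0$ for all $r\ne s$.

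It follows that no nonzero element of $U_s$ has a fourfold zero at a point $r\ne s$. That is, the Wronskian of $U_s$ does not vanish on $\mathbb S^1\setminus\{s\}$. Moreover, no nonzero element of $U$ has a fivefold zero at $s$. So no nonzero $\hat h$ has a fourfold zero anywhere on $\mathbb R$. Equivalently, the two-dimensional space of second derivatives $\hat h''$ has nowhere vanishing Wronskian.

**STEP 4: Counting zeros on $J$.** Choose $h_1\in U_s$ outside $\operatorname{span}(p_0,p_1)$ with $h_1(t)=0$, and put $Q=\hat h_1$. By Step 3, the ratio $Q''/G''$ is strictly monotone on each side of $x_0$. By (3), it tends to zero at $\pm\infty$. It therefore has no zeros. Also $Q''(x_0)\ne0$, again by Step 3.

So $Q''$ never vanishes, and $G''/Q''$ has nowhere vanishing derivative. Each nonzero $\hat h''$ thus has at most one zero, counted with multiplicity. By Rolle's theorem:

$(**)$ Every nonzero $\hat h$ has at most three zeros, counted with multiplicity.

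**STEP 5: Conclusion.** Suppose a nonzero $h\in U_s$ has four distinct zeros in $\mathbb S^1\setminus\{s\}$. By $(**)$, one of them is $t$, the other three and $s$ are simple zeros, and there are no further zeros. Since $h$ is periodic, its zero at $t$ has even order. Adding a small multiple of $g$ of suitable sign creates two zeros in $J$ near $t$, and keeps the other three. This contradicts $(**)$.

By (D1), $U_s$ is disconjugate on $\mathbb S^1\setminus\{s\}$. By (D2) so is $U$, and by (D3) so is $V$. A nonzero element of $V$ therefore has at most four zeros other than $s$, and cannot change sign six times. ∎
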